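\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\sS}{\mathsf S}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title[Critical Mach number for the Euler--Poisson system]{A critical Mach number for the Euler--Poisson system of ion dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that ion-acoustic waves of large amplitude break, however long they are compared with the Debye length. The model is the one-dimensional Euler--Poisson system with Boltzmann electrons and isothermal or cold ions. The known blow-up criteria ask for data that are steep, or far from neutral, on the Debye scale. Ours require only a large amplitude. First, every localized velocity profile of sufficiently large Mach number blows up within a time that is independent of the Debye length. Second, there is an absolute constant $M_*$ such that no global classical solution connects the end states of a shock whose velocity jump exceeds $M_*$ times the sound speed. Third, the mean energy of a global periodic solution obeys a universal bound, independent of the period. The proofs rest on an energy identity weighted by a function of the velocity potential. They need no description of the oscillations that precede the singularity.

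\medskip
\noindent{\it Keywords}: Euler--Poisson system; Wave breaking; Collisionless shock; Quasineutral limit
\end{abstract}

\maketitle

\section{Introduction}

In one space dimension, the ions of a plasma with Boltzmann electrons obey the Euler--Poisson system
\begin{subequations}\label{EP}
\begin{align}
&\rho_t+(\rho u)_x=0,\label{EP1}\\
&u_t+uu_x+K\rho_x/\rho=-\phi_x,\label{EP2}\\
&-\phi_{xx}=\rho-e^\phi.\label{EP3}
\end{align}
\end{subequations}
Here $\rho>0$ and $u$ are the density and velocity of the ions, and $\phi$ is the electric potential. The constant $K\ge0$ is the ratio of the ion temperature to the electron temperature; the cold case $K=0$ is included. The unit of length is the Debye length, and long waves travel with the speed
\[
c:=\sqrt{1+K}.
\]

The electric field makes \eqref{EP} dispersive, and dispersion can prevent the steepening of waves. The system has smooth solitary and periodic traveling waves \cite{CDMS,GHHR}, and in three dimensions small irrotational solutions are global \cite{GP}. Blow-up is also known to occur. Liu \cite{Liu} proved it for cold ions when $u_x\le-\sqrt{2\rho}$ at some point. Bae, Choi and Kwon \cite{BCK} proved it for $K>0$ when a Riemann function is steep, and for $K=0$ when the ions are strongly depleted; see also \cite{CKKT}. Bae, Kim and Kwon \cite{BKK} then showed that suitable steep data form a $C^{1/3}$ cusp, and they described the cold singularity in \cite{BKK2}. In all these results, the data already have structure on the Debye scale.

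The waves of main physical interest vary on a scale $L\gg1$, and none of these criteria applies to them. Such a solution follows the isothermal Euler equations with sound speed $c$ as long as the Euler solution is smooth \cite{CoG,PG}. Dispersion is then expected to stop the steepening while the gradient is still small, and to produce a train of oscillations, the collisionless shock \cite{Sag,GuP}. For the onset of this regime see \cite{Dub}, and \cite{ClG} for the KdV equation. It has been argued since the work of Sagdeev \cite{Sag} that a smooth collisionless shock exists only below a \emph{critical Mach number}, and that stronger waves overturn; see \cite{GM,El}. These arguments assume that the solution is a traveling wave or a modulated wave train. To our knowledge, it has not been proved that any threshold exists which is independent of $L$.

In this paper we prove that it does, for every $K\ge0$. The singularity may form in a regime where no approximate solution is available. We therefore use only exact identities and estimates that hold for all classical solutions.

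Several ideas are borrowed. The Riccati inequalities in the Appendix go back to Lax \cite{Lax}, and were used for \eqref{EP} in \cite{Liu,BCK}. Bounding the density from below through a one-sided gradient bound is in the spirit of Chen \cite{Chen}. Multiplying one conservation law by the potential of another is the div-curl structure of Tartar \cite{Tar}; DiPerna \cite{DiP} exploited it with finitely many conservation laws. The comparison with a smooth solution touching from below comes from the theory of viscosity solutions, which was linked to energy dissipation for the Burgers equation in \cite{DOW}. We also use the relative energy method \cite{Daf}.

\subsection{Riemann functions and conservation laws}
Throughout, $r:=\log\rho$ and $n:=e^\phi$. The Riemann functions $w:=u+\sqrt K\,r$ and $z:=u-\sqrt K\,r$ satisfy
\begin{equation}\label{wz}
D_+w=D_-z=-\phi_x,\qquad D_\pm:=\partial_t+(u\pm\sqrt K)\partial_x.
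\end{equation}
We introduce the enthalpy $h$, the total pressure $p$, and three auxiliary quantities:
\begin{gather*}
h:=Kr+\phi,\qquad p:=K\rho+n-\tfrac12\phi_x^2,\qquad q:=K\rho+n+\tfrac12\phi_x^2,\\
g:=\phi_t+u\phi_x,\qquad f:=\phi_xg.
\end{gather*}
The Poisson equation gives $p_x=\rho h_x$ and $(\rho h-q)_t=h\rho_t-(\phi_x\phi_t)_x$. Hence a classical solution satisfies, besides \eqref{EP1},
\begin{subequations}
\begin{align}
&u_t+(\tfrac12u^2+h)_x=0,\label{vel}\\
&(\rho u)_t+(\rho u^2+p)_x=0,\label{mom}\\
&(\tfrac12\rho u^2+\rho h-q)_t+\big(u(\tfrac12\rho u^2+\rho h-q)+pu+f\big)_x=0.\label{ene}
\end{align}
\end{subequations}
By \eqref{vel}, there is a velocity potential $\psi$ that obeys Bernoulli's law:
\begin{equation}\label{Ber}
\psi_x=u,\qquad \psi_t+\tfrac12u^2+h=0.
\end{equation}
We shall use repeatedly the following consequence of \eqref{EP3}, proved in Lemma~\ref{pos}:
\begin{equation}\label{field}
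\phi_x^2\le2n,\qquad\text{so that}\qquad K\rho\le p\le q\le K\rho+2n.
\end{equation}

\subsection{Free streaming}
Let $X(t,a)$ be the path of the particle with label $a$, so that $X_t=u(t,X)$ and $X(0,a)=a$. For a classical solution $X$ is increasing in $a$: particles never cross.

At large Mach number, \eqref{EP} reduces formally to the Burgers equation. Its particles move on the lines $a+tu_0(a)$, and these cross after the time
\[
t_c:=\frac1{\max(-u_0')}.
\]
This does not by itself imply blow-up. When the particles pile up, the pressure becomes as large as the momentum flux. The conservation of mass, momentum and energy would allow them to rebound elastically. We show that Bernoulli's law rules this out.

\subsection{Main results}
A \emph{classical solution} on $[0,T)\times\R$ with end states $(\rho_\pm,u_\pm)$, $\rho_\pm>0$, is a solution of \eqref{EP} with $\rho>0$ and the following property. The triple $(\rho,u,\phi)$ differs by an element of $C^1([0,T);H^3)$ from a smooth function of $x$ that equals $(\rho_\pm,u_\pm,\log\rho_\pm)$ for $\pm x\ge1$. Periodic classical solutions are defined with $H^3$ of the circle. We denote the maximal time of existence by $T_*$, and refer to \cite{LLS} for the local theory. Our proofs use only the existence of the solution.

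\begin{theorem}\label{thm1}
Let $(\rho_0-1,u_0)\in H^5(\R)$, with $\rho_0>0$ and $u_0\not\equiv0$, and let $T_1>t_c$. There is $M_0=M_0(\rho_0,u_0,T_1)$ such that, for all $K\ge0$, all $L\ge1$ and all $V\ge M_0c$, the classical solution of \eqref{EP} with initial data
\[
\rho(0,x)=\rho_0(x/L),\qquad u(0,x)=Vu_0(x/L)
\]
blows up, and $T_*\le T_1L/V$.
\end{theorem}

The point is that $M_0$ does not depend on $L$, so the initial gradient may be arbitrarily small. Equivalently, replace \eqref{EP3} by $-\varepsilon^2\phi_{xx}=\rho-e^\phi$. Then the fixed data $(\rho_0,Vu_0)$ blow up by the time $T_1/V$ for \emph{every} Debye length $\varepsilon\in(0,1]$.

For collisionless shocks, the threshold does not depend on the profile either.

\begin{theorem}\label{thm2}
There is an absolute constant $M_*$ with the following property. Let $K\ge0$, and suppose that
\begin{equation}\label{shock}
\frac{u_--u_+}{c}\ge\max\Big\{M_*,\ \Big|\sqrt{\frac{\rho_-}{\rho_+}}-\sqrt{\frac{\rho_+}{\rho_-}}\,\Big|\Big\}.
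\end{equation}
Then every classical solution of \eqref{EP} with end states $(\rho_\pm,u_\pm)$ has $T_*<\infty$.
\end{theorem}

The second lower bound in \eqref{shock} says that the Riemann problem for the isothermal Euler equations is solved by shocks alone. Equality in it corresponds to a single Lax shock, and the case $\rho_-=\rho_+$ is the collision of two streams. The transition between the end states is arbitrary.

To state the periodic result, let $\sS(a|b):=a\log(a/b)-a+b\ge0$, and define the potential energy density
\[
\Pi:=K\,\sS(\rho|1)+\sS(n|1)+\tfrac12\phi_x^2.
\]

\begin{theorem}\label{thm3}
There is an absolute constant $E_*$ with the following property. Let $K\ge0$ and $L>0$. Consider an $L$-periodic classical solution of \eqref{EP} with mean density $1$ and mean momentum $\bar u$. If
\[
\frac1L\int_0^L\Big(\frac12\rho(u-\bar u)^2+\Pi\Big)dx>E_*c^2
\]
at $t=0$, then $T_*<\infty$.
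\end{theorem}

Some threshold is necessary here, since periodic traveling waves are global. The normalization of the mean density is no restriction; see subsection~\ref{sym}.

\begin{remark}
For $K>0$, the singularity in Theorem~\ref{thm1} is wave breaking. The energy bounds $\phi$ \cite{BCK}, hence also $\phi_x$ by \eqref{field}. By \eqref{wz}, the functions $\rho$, $1/\rho$ and $u$ then stay bounded up to $T_*$. The continuation principle (see \cite{BKK}) shows that their gradient does not.
\end{remark}

\begin{remark}
We do not compute the constants, and we do not determine the location or shape of the singularity. Nor do we claim that solutions below the thresholds are global.
\end{remark}

The paper is organized as follows. Section~\ref{sec2} contains the weighted energy identity, two propositions on solutions of large Mach number, and the proofs of Theorems~\ref{thm1} and \ref{thm2}. The propositions are proved in Sections~\ref{sec3} and \ref{sec4}. Theorem~\ref{thm3} is proved in Section~\ref{sec5}. Section~\ref{app} collects the gradient bounds and the estimates for the Poisson equation.

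\section{Energy estimates weighted by the velocity potential}\label{sec2}

\subsection{The weighted energy identity}
Let $U$ be a smooth solution of $U_t+UU_x=0$, and let $\Psi$ satisfy $\Psi_x=U$ and $\Psi_t=-\frac12U^2$. We set
\begin{gather*}
G:=\psi-\Psi,\qquad y:=\tfrac12(u-U)^2,\\
\cE:=\rho(y+h)-q,\qquad \cF:=u\cE+p(u-U)+f.
\end{gather*}

\begin{lemma}\label{key}
For every classical solution and every smooth function $\omega$,
\begin{gather}
G_x=u-U,\qquad G_t+uG_x=y-h,\label{G}\\
\cE_t+\cF_x=-U_x(2\rho y+p),\label{rel}\\
(\omega(G)\cE)_t+(\omega(G)\cF)_x=\omega'(G)\cB-\omega(G)U_x(2\rho y+p),\label{wid}
\end{gather}
where
\begin{equation}\label{B}
\cB:=\rho(y^2-h^2)+(2p-q)y+qh+f(u-U).
\end{equation}
\end{lemma}

\begin{proof}
The relations \eqref{G} follow from \eqref{Ber}. Add \eqref{ene}, $-U$ times \eqref{mom}, and $\frac12U^2$ times \eqref{EP1}. This gives
\[
\cE_t+\cF_x=-\rho(u-U)(U_t+uU_x)-pU_x,
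\]
which is \eqref{rel}. Then \eqref{wid} holds with $\cB=\cE G_t+\cF G_x$. By \eqref{G}, this equals $\cE(y-h)+2py+f(u-U)$, which is \eqref{B}.
\end{proof}

The leading term $\rho y^2$ of $\cB$ has a sign. Thus, up to terms involving $h$, $q$ and $f$, energy can only move toward larger values of $G$. In particular it cannot enter a neighborhood of a local minimum of $G$.

We also record the relation between $\cE$ and the potential energy. Let $\bar\phi(x)$ be smooth, let $\bar\rho:=e^{\bar\phi}$, and set
\[
\bar\Pi:=K\,\sS(\rho|\bar\rho)+\sS(n|\bar\rho)+\tfrac12(\phi_x-\bar\phi_x)^2.
\]
Using \eqref{EP3}, we find
\begin{equation}\label{Pi}
\cE-c^2\bar\phi\rho+c^2\bar\rho=\rho y+\bar\Pi-\tfrac12\bar\phi_x^2-\big((\phi-\bar\phi)\phi_x\big)_x.
\end{equation}
For $U=0$ and $\bar\phi=0$, \eqref{rel} and \eqref{Pi} give the conservation of $\int(\frac12\rho u^2+\Pi)\,dx$, both for periodic solutions and for end states $(1,0)$.

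\subsection{Solutions of large Mach number}
Fix $T>0$ and $\Lambda\ge1$. We consider parameters
\[
K\ge0,\quad V=Mc,\quad M\ge1,\quad 1\le R\le\Lambda M^2,\quad L\ge R,\quad \tau:=L/V.
\]
The number $R$ bounds the density contrast. We assume that a classical solution satisfies, for all $a\in\R$ and $0\le t\le T\tau$,
\begin{gather}
\Lambda^{-1}L\le\int_a^{a+L}\rho(0,x)\,dx\le\Lambda RL,\qquad |X(t,a)-a|\le\Lambda L,\tag{H1}\label{H1}\\
\int_a^{a+L}\rho u^2\,dx\le\Lambda V^2L,\tag{H2}\label{H2}\\
R\,(u_x^2+Kr_x^2)\le\Lambda V^2\rho.\tag{H3}\label{H3}
\end{gather}
The first proposition says that the unsigned terms in $\cB$ are small on average, uniformly in $L$.

\begin{proposition}\label{propA}
Assume \eqref{H1}--\eqref{H3}. For each $S>0$ there is $C=C(T,\Lambda,S)$ such that
\[
\frac1{\tau L}\int_0^{T\tau}\!\!\int_{|x|\le SL}\Big(\rho h^2+\frac{\rho n}{L^2}+q\,(u^2+|h|)+|f|\,(|u|+V)\Big)dx\,dt\le\frac{CV^4}{\sqrt M}.
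\]
\end{proposition}

The second says that a particle streams freely until its \emph{own} neighborhood focuses, whatever happens elsewhere.

\begin{proposition}\label{propB}
Consider a sequence of solutions that satisfy \eqref{H1}--\eqref{H3} with fixed $T$ and $\Lambda$. Each has its own parameters $K,V,R,L$, and $M\to\infty$. Suppose that, uniformly for $x$ near a point $x_0$,
\begin{equation}\label{conv}
\rho(0,Lx)\to\rho_\circ(x),\qquad \frac{u(0,Lx)}V\to u_\circ(x),\qquad \frac{h(0,Lx)}{V^2}\to0,
\end{equation}
where $\rho_\circ$ is continuous and positive, $u_\circ\in C^1$, and $1+Tu_\circ'(x_0)>0$. Then one can choose a label $a$ for each solution so that
\[
\frac aL\to x_0,\qquad \frac{X(T\tau,a)}L\to x_0+Tu_\circ(x_0).
\]
\end{proposition}

The displacement bound in \eqref{H1} will be verified as follows.

\begin{lemma}\label{disp}
Suppose that $\int_a^{a+L}\rho(0,x)\,dx\ge L/\Lambda$ for all $a$. Suppose also that $\int_\R\rho(u-U)^2dx\le\Lambda V^2L$ for $t\le T\tau$, where $|U|\le V$. Then $|X(t,a)-a|\le(1+T+\Lambda T)L$ for $t\le T\tau$.
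\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, the center of mass of the particles with labels in $[a,a+L]$ has speed at most $(1+\Lambda)V$. It starts to the left of $a+L$ and stays to the right of $X(t,a)$. This bounds $X(t,a)$ from above. The lower bound follows from the labels in $[a-L,a]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
Suppose that the theorem fails. Then there is a sequence of parameters with $M=V/c\to\infty$ for which the solutions exist on $[0,T_1\tau]$. Fix $T\in(t_c,T_1)$ and take $R=1$. The constants below depend only on $\rho_0,u_0,T,T_1$.

\smallskip
\emph{Step 1: the hypotheses hold.} At $t=0$, the maximum principle gives $|\phi|\le\|\log\rho_0\|_{L^\infty}$, so $|h|\le Cc^2$. Hence \eqref{conv} holds near every point, with $(\rho_\circ,u_\circ)=(\rho_0,u_0)$. Multiplying \eqref{EP3} by $\phi$, we obtain at $t=0$
\[
\int(\phi_x^2+\phi^2)\,dx\le C\int(\rho-1)^2dx\le CL.
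\]
The conserved energy is therefore at most $CV^2L$. This gives \eqref{H2}, and Lemma~\ref{disp} with $U=0$ gives \eqref{H1}.

Since $L\ge1$ and $\sqrt K\le V$, we can apply Lemma~\ref{ric} with $A_0=CV$ and $\ell_0\le C$. For $t\le T\tau$,
\[
\vartheta(t,T_1\tau)\ge\frac{(T_1-T)\tau}{C+CT_1L}\ge\frac1{CV}.
\]
Thus $|w_x|+|z_x|\le CV\sqrt\rho$ on $[0,T\tau]$, which is \eqref{H3}.

\smallskip
\emph{Step 2: two particles cross.} Let $\Xi(x):=x+Tu_0(x)$. Since $T>t_c$, there are $b_1<b_2$ and $\xi_0$ with $\Xi(b_1)>\xi_0>\Xi(b_2)$. As $\Xi(\pm\infty)=\pm\infty$, there is a largest $b<b_1$ with $\Xi(b)=\xi_0$. The mean value theorem on $[b,b_1]$ gives $x_1<b_1$ with $\Xi(x_1)>\xi_0$ and $\Xi'(x_1)>0$. In the same way, there is $x_2>b_2$ with $\Xi(x_2)<\xi_0$ and $\Xi'(x_2)>0$.

Apply Proposition~\ref{propB} at $x_1$ and at $x_2$. For large $M$ we obtain labels $a_1<a_2$ with $X(T\tau,a_1)>X(T\tau,a_2)$. This is impossible. \qed

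\subsection{Proof of Theorem~\ref{thm2}}
Suppose that the theorem fails. Then there is a sequence of global solutions satisfying the second bound in \eqref{shock}, with $V:=u_--u_+$ and $M=V/c\to\infty$. The constants below are absolute.

\smallskip
\emph{Step 1: normalization.} By the symmetries of subsection~\ref{sym}, we may assume that
\[
(\rho_-,u_-)=(R,0),\qquad(\rho_+,u_+)=(1,-V),\qquad 1\le R\le(M+1)^2.
\]
By Lemma~\ref{ric} and a translation in time, we may also assume that $u_x^2+Kr_x^2\le3\rho$ for all $t\ge0$. This implies \eqref{H3}.

Let $T=3$. For each solution we choose $L\ge R$ very large, depending on that solution. Since the data converge to their end states, we can arrange the following.
\begin{enumerate}[(i)]
\item The initial mass of $[a,a+L]$ lies between $L/2$ and $2RL$. It is at most $2L$ if $a\ge0$, and at least $RL/2$ if $a=-L$.
\item The limits \eqref{conv} hold near $x_0=1$, with $(\rho_\circ,u_\circ)=(1,-1)$.
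\item If $R$ has a finite limit, then \eqref{conv} also holds near $x_0=-1$, with $u_\circ=0$.
\end{enumerate}

\smallskip
\emph{Step 2: the relative energy.} Let $U(0,\cdot)$ be smooth and nonincreasing, equal to $0$ for $x\le L$ and to $-V$ for $x\ge8L$, with slope at most $V/(6L)$ in absolute value. The solution $U$ of the Burgers equation is smooth for $t\le3\tau$ and satisfies
\[
-V\le U\le0,\qquad |U_x|\le\frac1\tau,\qquad \int|U_x|\,dx=V,\qquad U=0\ \text{ for }x\le L.
\]
Let $\bar\phi$ be smooth and nonincreasing, equal to $\log R$ for $x\le-L/\sqrt M$ and to $0$ for $x\ge0$, with $|\bar\phi_x|\le2L^{-1}\sqrt M\log R$. Set
\[
\cH(t):=\int_\R(\rho y+\bar\Pi)\,dx.
\]
For a fixed solution, letting $L\to\infty$ gives
\[
\limsup_{L\to\infty}\frac{\cH(0)}L\le4V^2+\frac{c^2R\log R}{\sqrt M}\le CV^2.
\]
We may therefore assume that $\cH(0)\le CV^2L$.

We now use \eqref{EP1}, \eqref{rel} and \eqref{Pi}. The flux $\cF-c^2\bar\phi\rho u$ tends to $0$ at $-\infty$ and to $c^2V>0$ at $+\infty$. Hence
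\begin{equation}\label{dH}
\cH'\le\int|U_x|(2\rho y+p)\,dx+c^2\int|\bar\phi_x|\,\rho|u|\,dx.
\end{equation}
The elementary inequality $a\le\sS(a|b)+2b$ gives
\begin{equation}\label{Pbar}
p\le K\rho+n\le\bar\Pi+2c^2\bar\rho.
\end{equation}
Since $\bar\rho=1$ on the support of $U_x$, the first integral in \eqref{dH} is at most $C\cH/\tau+2c^2V$.

Let $\mu:=\int_{-L}^0\rho\,dx$. On the support of $\bar\phi_x$ we have $U=0$, and $c|\bar\phi_x|\le C/\tau$. The last term in \eqref{dH} is thus at most $C(c^2\mu+\cH)/\tau$. Test \eqref{EP3} with a piecewise linear cutoff, and use $|\phi_x|\le1+n$. This gives $\mu\le2\int_{-2L}^Ln\,dx+3$. Together with \eqref{Pbar}, it yields
\[
c^2\mu\le C(\cH+c^2RL)\le C(\cH+V^2L).
\]
By Gr\"onwall's inequality,
\begin{equation}\label{Hbd}
\cH(t)\le CV^2L\qquad\text{for }t\le3\tau.
\end{equation}

\smallskip
\emph{Step 3: the hypotheses hold.} Lemma~\ref{disp}, (i) and \eqref{Hbd} give \eqref{H1}. Next, $\rho u^2\le4\rho y+2V^2\rho\,\mathbf 1_{\{x>L\}}$. To prove \eqref{H2}, it therefore suffices to show that any interval of length $L$ in $\{x>L\}$ has mass at most $CL$.

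The particles with labels $a\ge0$ contribute at most $CL$, by (i) and \eqref{H1}. A particle with $a<0$ and $X(t,a)>L$ satisfies $\int_0^t|u-U|\,dt'\ge L$ along its path, because $U\le0$. The total mass of such particles is at most
\[
\frac{3\tau}{L^2}\int_0^{3\tau}2\cH\,dt\le CL.
\]

\smallskip
\emph{Step 4: two particles cross.} By Proposition~\ref{propB} and (ii), there are labels $a_2$ with $a_2/L\to1$ and $X(3\tau,a_2)/L\to-2$. To reach a contradiction, it suffices to find labels $a_1\le0$ with $X(3\tau,a_1)\ge-L-o(L)$. After passing to a subsequence, there are two cases.

If $R$ has a finite limit, such labels are given by Proposition~\ref{propB} and (iii). If $R\to\infty$, consider the particles with labels in $[-L,0]$. By (i), \eqref{H1} and \eqref{H2}, their center of mass has speed at most $CV/\sqrt R$. It therefore moves by $o(L)$, and one of these particles has the required property. \qed

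\section{Estimates of the pressure and the electric field}\label{sec3}

In this section we prove Proposition~\ref{propA}. The constants depend only on $T$ and $\Lambda$.

\subsection{The local Debye length}
By \eqref{H1}, at each time every interval $J$ of length $(1+2\Lambda)L$ has mass between $L/\Lambda$ and $CRL$. Let $n_J:=\max_Jn$. By \eqref{EP3} and \eqref{field},
\[
\frac L\Lambda\le\int_J(n-\phi_{xx})\,dx\le|J|\,n_J+2\sqrt{2n_J}.
\]
Since $L\ge1$, this gives $n_J\ge1/C$. By \eqref{field}, $|(n^{-1/2})_x|\le1$. Hence $n^{-1/2}\le C_0L$ everywhere. Set
\[
\chi(x):=e^{-|x|/(10C_0L)},\qquad [F]:=\frac1L\int_\R\chi F\,dx,\qquad \av F:=\frac1{T\tau}\int_0^{T\tau}[F]\,dt.
\]
Lemma~\ref{ell} applies to the weight $\chi$. Combined with \eqref{H1}--\eqref{H3} and $c^2R\le\Lambda V^2$, it gives at each time
\begin{equation}\label{basic}
\begin{gathered}
{}[1]\le C,\qquad [\rho]+[n]\le CR,\\
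[\rho u^2]+[nu^2]+[u_x^2+Kr_x^2]+[g^2]+[q]\le CV^2.
\end{gathered}
\end{equation}
The same bounds hold with $\sqrt\chi$ in place of $\chi$.

\subsection{The mean pressure on a particle}
We claim that
\begin{equation}\label{rp}
\av{\rho p}\le CR^{3/2}V^2.
\end{equation}
Define $\zeta$ by
\[
\zeta(t,X(t,a)):=\int_{-\infty}^a\rho(0,a')\sqrt{\chi(a')}\,da'.
\]
Then $\zeta_t+u\zeta_x=0$ and $0\le\zeta\le CRL$. Moreover $\zeta_x=\rho\sqrt{\chi(a)}$ at $x=X(t,a)$, so $\zeta_x\ge C^{-1}\rho\sqrt{\chi(x)}$ by \eqref{H1}. From \eqref{mom},
\[
\frac d{dt}\int\rho u\,\zeta\sqrt\chi\,dx=\int p\,\zeta_x\sqrt\chi\,dx+\int(\rho u^2+p)\,\zeta\,(\sqrt\chi)_x\,dx.
\]
By \eqref{basic}, the integral on the left is bounded by $CR^{3/2}VL^2$, and the last integral by $CRV^2L$. We integrate in time, recall that $p\ge0$, and note that $VL^2=V^2\tau L$. This proves \eqref{rp}.

\subsection{Proof of Proposition~\ref{propA}}
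Recall that $R\le\Lambda M^2$, $L\ge R$ and $V=Mc\ge M$. By Lemma~\ref{ell}(b) and \eqref{rp},
\[
\av{\rho h^2}\le Cc^3R^{5/4}V+Cc^4\le CM^{-1/2}V^4,\qquad L^{-2}\av{\rho n}\le CV^2\le CM^{-2}V^4.
\]
The first bound and \eqref{basic} give $\av{\rho|h|}\le CM^{3/4}V^2$. Also,
\[
[\sqrt n\,|h_x|]\le\sqrt K\,[n]^{1/2}[Kr_x^2]^{1/2}+\sqrt2\,[n]\le CV^2.
\]
So Lemma~\ref{ell}(a) with $F=|h|$ gives $\av{n|h|}\le CM^{3/4}V^2$. By \eqref{field} and \eqref{basic},
\[
\av{q(u^2+|h|)}\le Cc^2M^{3/4}V^2=CM^{-5/4}V^4.
\]
Finally, $|f|\le\sqrt{2n}\,|g|$, so
\[
\av{|f|(|u|+V)}\le C\av{n(u^2+V^2)}^{1/2}\av{g^2}^{1/2}\le C\sqrt R\,V^2\le CM^{-1}V^4.
\]
Since $\chi$ is bounded below on $\{|x|\le SL\}$, the proposition follows. \qed

\section{Persistence of free streaming}\label{sec4}

In this section we prove Proposition~\ref{propB}. We measure $x$ in units of $L$, $t$ in units of $\tau$, and $u$ in units of $V$. We divide $\psi$ by $VL$, the quantities $h,p,q$ by $V^2$, and $f$ by $V^3$. The notation is kept, and Lemma~\ref{key} is unchanged. Put $\nu:=\sqrt n/(V^2L)$. Proposition~\ref{propA} now says that, for each $S$,
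\begin{equation}\label{small}
\int_0^T\!\!\int_{|x|\le S}\Big(\rho(h^2+\nu^2)+q(u^2+|h|)+|f|(|u|+1)\Big)dx\,dt=o(1).
\end{equation}
By \eqref{H1}, all particles with labels near $x_0$ stay in a fixed bounded set.

\subsection{The comparison flow}
Let $b:=u_\circ(x_0)$ and $\beta:=u_\circ'(x_0)$. For small $\eta>0$, the function
\[
U(t,x):=b+\frac{(\beta-2\eta)(x-x_0-bt)}{1+t(\beta-2\eta)}
\]
solves the Burgers equation for $0\le t\le T$, because $1+T\beta>0$. It satisfies $|U_x|\le C_1$, with $C_1$ independent of $\eta$.

Choose $\sigma\in(0,\eta)$ so small that \eqref{conv} and $|u_\circ'-\beta|\le\eta$ hold for $|x-x_0|\le3\sigma$. Set $\delta:=\eta\sigma^2$. From now on, the constants $C$ do not depend on $\eta$ or $\sigma$. The symbol $o(1)$ refers to the limit $M\to\infty$ with $\eta$ and $\sigma$ fixed.

Normalize $G(0,x_0)=0$. The derivative of $u_\circ-U(0,\cdot)$ lies between $\eta$ and $3\eta$. Hence, for $|a-x_0|\le3\sigma$,
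\begin{equation}\label{G0}
\begin{gathered}
\tfrac12\eta(a-x_0)^2-o(1)\le G(0,a)\le\tfrac32\eta(a-x_0)^2+o(1),\\
y(0,a)\le C\eta^2\sigma^2+o(1).
\end{gathered}
\end{equation}

\subsection{Two barrier particles}
By \eqref{small}, the conservation of mass and the Cauchy--Schwarz inequality,
\begin{equation}\label{lab}
\int_{|a-x_0|\le3\sigma}\rho(0,a)\int_0^T(|h|+\nu)(t,X(t,a))\,dt\,da=o(1).
\end{equation}
So there are labels $a_\pm$ with $2\sigma\le\pm(a_\pm-x_0)\le3\sigma$ along whose paths $X_\pm(t)$ we have $\int_0^T(|h|+\nu)\,dt=o(1)$. Since $y\ge0$, it follows from \eqref{G} and \eqref{G0} that
\begin{equation}\label{bar}
G(t,X_\pm(t))\ge2\delta-o(1)>\delta\qquad\text{for }0\le t\le T.
\end{equation}

Let $J_t:=[X_-(t),X_+(t)]$. The mass of $J_t$ is constant and bounded. We integrate \eqref{EP3} over $J_t$ and use \eqref{field}. In the present units, the result is
\[
\int_{J_t}q\,dx\le\frac{K+2}{V^2}\int_{J_t}\rho\,dx+2\sqrt2\,\big(\nu(t,X_-)+\nu(t,X_+)\big).
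\]
With \eqref{lab}, this gives
\begin{equation}\label{qsmall}
\int_0^T\!\!\int_{J_t}(q+\rho|h|)\,dx\,dt=o(1).
\end{equation}

\subsection{The energy between the barriers}
Let $\omega$ be smooth and nonincreasing, with $\omega=1$ on $(-\infty,\delta/2]$ and $\omega=0$ on $[\delta,\infty)$. Define
\[
N(t):=\int_{J_t}\omega(G)\cE\,dx,\qquad P(t):=\int_{J_t}\omega(G)\rho y\,dx.
\]
By \eqref{qsmall}, $\|N-P\|_{L^1(0,T)}=o(1)$. By \eqref{conv} and \eqref{G0}, $N(0)\le C\eta^2\sigma^3+o(1)$.

We integrate \eqref{wid} over $J_t$. There are no boundary terms, by \eqref{bar}. We have $\omega'\le0$, and since $p\ge0$,
\[
\cB\ge-\big(\rho h^2+qy+q|h|+|f||u-U|\big).
\]
The function $U$ is bounded on $J_t$. So by \eqref{small} and \eqref{qsmall}, the right-hand side is $o(1)$ in $L^1$ of the region between the barriers. The same is true of $pU_x$. Therefore
\[
N'\le2C_1P+e_1\le2C_1N+e_2,\qquad \|e_1\|_{L^1(0,T)}+\|e_2\|_{L^1(0,T)}=o(1).
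\]
Gr\"onwall's inequality yields
\begin{equation}\label{P}
\int_0^TP\,dt\le C\eta^2\sigma^3+o(1).
\end{equation}

\subsection{Proof of Proposition~\ref{propB}}
The labels with $|a-x_0|\le\sigma/4$ carry mass at least $\sigma/C$. By \eqref{lab} and \eqref{P}, one of them satisfies
\[
\int_0^T\big(\omega(G)y+|h|\big)(t,X(t,a))\,dt\le C\eta\delta+o(1)\le\frac\delta4,
\]
provided that $\eta$ is small and then $M$ is large.

By \eqref{G0}, $G(0,a)\le\frac3{32}\delta+o(1)$. As long as $G\le\delta/2$ on the path, we have $\omega(G)=1$, and \eqref{G} gives
\[
G(t,X(t,a))\le\tfrac3{32}\delta+\tfrac14\delta+o(1)<\tfrac12\delta.
\]
By continuity this holds on all of $[0,T]$. Hence $\int_0^Ty\,dt\le\delta/4$ along the path.

The deviation $\xi(t):=X(t,a)-x_0-bt$ satisfies $|\xi'|\le\sqrt{2y}+C_1|\xi|$. Therefore
\[
|\xi(T)|\le C(\sigma+\sqrt\delta)\le C\eta.
\]
Since $\eta$ is arbitrarily small, a diagonal argument completes the proof. \qed

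\section{Blow-up for the periodic Euler--Poisson system}\label{sec5}

In this section we prove Theorem~\ref{thm3}. We take a global periodic solution and bound its energy. The tool is again \eqref{wid}, now with a linear weight and averaged over long times.

Write $[F]$ for the mean of $F$ over a period, and $\av F$ for the mean of $[F]$ over $0\le t\le T$. Then $[\rho]=[n]=1$. The constants $C$ are absolute. The symbol $o(1)$ refers to $T\to\infty$ for the fixed solution.

By Lemma~\ref{ric} and a translation in time, we may assume that
\begin{equation}\label{grad}
u_x^2+Kr_x^2\le3\rho\qquad\text{for all }t\ge0.
\end{equation}
The mean $[u]$ is conserved by \eqref{vel}. After a Galilean transformation, $[u]=0$, so that $\psi$ is periodic. We use Lemma~\ref{key} with $U=\Psi=0$; thus $G=\psi$ and $y=\frac12u^2$.

Both $u$ and $\phi$ vanish somewhere at each time. By \eqref{grad} and \eqref{field}, it follows that $u$, $\phi$ and $\psi-[\psi]$ are bounded uniformly in time. By the conservation of energy, so is $[\,|\cE|\,]$. These bounds depend on the solution, and serve only to discard boundary terms in time. Set
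\[
Y:=\av{\rho y},\quad H:=\av{\rho h},\quad \sigma_y^2:=\av{\rho(y-Y)^2},\quad \sigma_h^2:=\av{\rho(h-H)^2}.
\]

\subsection{Estimates of the pressure}

\begin{lemma}\label{perp}
For large $T$, we have $\av{\rho h^2}\le Cc^3(Y+c^2)^{1/2}$ and $\av p\ge c^2/20$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the periodic function with $\zeta_x=\rho-1$ and $[\zeta]=0$. It is bounded, and $\zeta_t=[\rho u]-\rho u$. By \eqref{mom},
\[
\frac d{dt}[\rho u\zeta]=[\rho p]-[\rho u^2+p]+[\rho u]^2.
\]
Since $[p]\le c^2$, we get $\av{\rho p}\le2Y+c^2+o(1)$. The first assertion now follows from Lemma~\ref{ell}(b).

For the second, let $\mathcal J:=[(\rho-n)\log(\rho/n)]$. From \eqref{EP},
\[
\frac d{dt}[u_xr]=[h_xr_x]-[u_x^2]=K[r_x^2]+[\phi_x^2]+\mathcal J-[u_x^2].
\]
By \eqref{grad}, $[u_x^2]\le3$ and $|u_xr|\le C(1+\rho)$. Thus the time average of $[\phi_x^2]+\mathcal J$ is at most $3+o(1)$.

The inequality $(a-b)\log(a/b)\ge2(a-b)^2/(a+b)$ and the Cauchy--Schwarz inequality give $[\,|\rho-n|\,]^2\le\mathcal J$. Since $(\phi_x^3/n)_x$ has mean zero, \eqref{field} gives
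\[
[\phi_x^2]^2\le[\phi_x^4/n]=3[\phi_x^2(n-\rho)/n]\le6[(n-\rho)_+]=3[\,|\rho-n|\,].
\]
Hence $[\phi_x^2]^4\le9\mathcal J$. By Jensen's inequality, $b:=\av{\phi_x^2}$ satisfies $b+b^4/9\le3+o(1)$. So $b\le1.9$ for large $T$, and $\av p=K+1-b/2\ge c^2/20$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}
The mean $[\cE]$ is conserved, so it equals $Y+H-\av q$. By \eqref{G} and \eqref{wid},
\[
\frac d{dt}\big[\psi(\cE-[\cE]\rho)\big]=[\cB]-[\cE]\,[\rho(y-h)].
\]
The function $\cE-[\cE]\rho$ has mean zero, so the quantity being differentiated is bounded in time. Averaging gives
\[
\av\cB=(Y+H-\av q)(Y-H)+o(1).
\]
By \eqref{B}, this can be written as
\[
\sigma_y^2+2\av pY=\sigma_h^2-\av{(2p-q)(y-Y)}-\av{q(h-H)}-\av{fu}+o(1).
\]
The term $K\rho$ in $2p-q$ and in $q$ contributes nothing, by the definition of $Y$ and $H$. The remaining parts, $n-\frac32\phi_x^2$ and $n+\frac12\phi_x^2$, are at most $2n$ in absolute value. Hence
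\begin{equation}\label{star}
\sigma_y^2+2\av pY\le\sigma_h^2+2\av{n|y-Y|}+2\av{n|h-H|}+\av{|fu|}+o(1).
\end{equation}

By Lemma~\ref{ell} and \eqref{grad}, $\av{nu^2}\le C(Y+1)$ and $\av{g^2}\le C$. The same lemma then gives
\begin{gather*}
\av{n|y-Y|}\le2\sigma_y+C(Y+1)^{1/2},\qquad \av{n|h-H|}\le2\sigma_h+Cc,\\
\av{|fu|}\le C(Y+1)^{1/2}.
\end{gather*}
We insert these bounds into \eqref{star}, absorb $\sigma_y$, and use $\sigma_h^2\le\av{\rho h^2}$. With Lemma~\ref{perp}, we obtain
\[
c^2Y\le Cc^3(Y+c^2)^{1/2}
\]
for large $T$. Thus $Y\le Cc^2$, and then $|H|\le\av{\rho h^2}^{1/2}\le Cc^2$. By \eqref{Pi},
\[
[\tfrac12\rho u^2+\Pi]=[\cE]+c^2\le Y+H+c^2\le Cc^2.
\]
The kinetic energy is smallest in the frame of the center of mass. So the conserved quantity in Theorem~\ref{thm3} is at most $Cc^2$, as claimed. \qed

\section{Appendix}\label{app}

\subsection{Symmetries and rescaling}\label{sym}
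The system \eqref{EP} is invariant under translations, Galilean transformations, and the reflection $(x,u)\mapsto(-x,-u)$. For $\lambda>0$, it is also invariant under
\[
(\rho,u,\phi)\mapsto(\lambda^2\rho,\ u,\ \phi+2\log\lambda)(\lambda t,\lambda x).
\]
None of these changes the condition \eqref{shock}. The variables $(t/L,x/L)$ turn \eqref{EP3} into $-\varepsilon^2\phi_{xx}=\rho-e^\phi$, with $\varepsilon=1/L$.

\subsection{Gradient bounds}
Let $A:=w_x/\sqrt\rho$ and $B:=z_x/\sqrt\rho$, so that $u_x^2+Kr_x^2=\frac12\rho(A^2+B^2)$.

\begin{lemma}\label{ric}
Consider a classical solution on $[0,t_1]$, on the line or periodic. Suppose that $A,B\le A_0$ and $\rho^{-1/2}\le\ell_0$ at $t=0$, where $A_0\ge\sqrt3$. Set
\[
\vartheta(s,s'):=\int_s^{s'}\frac{dt}{\ell_0+A_0t/2}.
\]
Then, for $0<t<t_1$, we have $A,B\le A_0$ and
\[
-\max\Big\{\sqrt3,\frac6{\vartheta(t,t_1)}\Big\}\le A,B\le\max\Big\{\sqrt3,\frac6{\vartheta(0,t)}\Big\}.
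\]
In particular, a global solution satisfies $u_x^2+Kr_x^2\le3\rho$ for all large $t$.
\end{lemma}

\begin{proof}
We differentiate \eqref{wz} and use $D_+r=-z_x$. This gives
\[
D_+A=\sqrt\rho\,\Big(1-\frac n\rho-\frac{A^2}2\Big),\qquad D_+\rho^{-1/2}=\frac B2.
\]
The same equations hold for $D_-$, with $A$ and $B$ exchanged. It therefore suffices to discuss $A$.

Where $|A|\ge\sqrt3$, we have $D_+A\le-\sqrt\rho A^2/6$. Hence $A\le A_0$, and likewise $B\le A_0$. It follows that $\rho^{-1/2}\le\ell_0+A_0t/2$. Thus
\[
D_+\frac1A\ge\frac1{6(\ell_0+A_0t/2)}\qquad\text{where }|A|\ge\sqrt3.
\]
If $A(t)>\sqrt3$, this inequality holds at all earlier times on the characteristic, so $1/A(t)\ge\vartheta(0,t)/6$. If $A(t)<-\sqrt3$, it holds at all later times, so $1/A(t)+\vartheta(t,t_1)/6\le1/A(t_1)<0$. The last assertion follows because the integral defining $\vartheta$ diverges at infinity.
\end{proof}

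\subsection{The Poisson equation}
Let $p_e:=n-\frac12\phi_x^2$. By \eqref{EP3}, $(p_e)_x=\rho\phi_x$.

\begin{lemma}\label{pos}
Every classical solution satisfies $p_e>0$. In particular, \eqref{field} holds.
\end{lemma}

\begin{proof}
The function $p_e$ is periodic or has positive limits at $\pm\infty$. At a point where it attains its minimum, $\phi_x=0$, so $p_e=n>0$ there.
\end{proof}

\begin{lemma}\label{ell}
In the periodic case, let $\chi=1$ and integrate over a period. On the line, let $\chi=e^{-|x|/\ell}$, where $\ell\sqrt n\ge10$ everywhere. Write $[F]:=L^{-1}\int\chi F\,dx$. Then the following hold with an absolute constant $C$.
\begin{enumerate}[(a)]
\item For bounded Lipschitz $F\ge0$, $[nF]\le2[\rho F]+2[\sqrt n\,|F_x|]$. In particular, $[n]\le2[\rho]$ and $[nu^2]\le4[\rho u^2]+16[u_x^2]$.
\item $[\rho n]\le\frac32[\rho p]$ and $[\rho h^2]\le Cc^3([\rho][\rho p])^{1/2}+Cc^4[1]$.
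\item $[g^2]\le C[u_x^2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use $|\phi_x|\le\sqrt{2n}$ and $|\chi_x|\le\frac1{10}\sqrt n\,\chi$ throughout.

(a) By \eqref{EP3}, $\int\chi nF\,dx=\int\chi\rho F\,dx-\int\phi_x(\chi F)_x\,dx$. Hence
\[
[nF]\le[\rho F]+\tfrac{\sqrt2}{10}[nF]+\sqrt2\,[\sqrt n\,|F_x|],
\]
which gives the first inequality. Taking $F=1$, and then $F=u^2$ with Young's inequality, gives the other two.

(b) Since $\rho\phi_x=(p_e)_x$ and $p_e>0$,
\[
\int\chi\rho\phi_x^2\,dx=\int p_e\big(\chi(\rho-n)-\chi_x\phi_x\big)dx\le\int\chi\rho p_e\,dx.
\]
As $n=p_e+\frac12\phi_x^2$, we get $[\rho n]\le\frac32[\rho p_e]\le\frac32[\rho p]$. Next,
\[
\int\chi\frac\rho n\,dx=\int\Big(\chi+\frac{\chi_x\phi_x}n-\frac{\chi\phi_x^2}n\Big)dx\le2\int\chi\,dx.
\]
The inequality $s^2\le C(e^{s/2}+e^{-s})$ gives
\[
\rho h^2\le CK^2(\rho^{3/2}+1)+C(\rho\sqrt n+\rho/n).
\]
The bound on $[\rho h^2]$ now follows from the Cauchy--Schwarz inequality and $K\rho^2\le\rho p$.

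(c) Let $\Gamma:=(\partial_t+u\partial_x)\phi_x=g_x-u_x\phi_x$. By \eqref{EP1} and \eqref{EP3},
\[
\Gamma_x=(\partial_t+u\partial_x)(n-\rho)+u_x(n-\rho)=n(g+u_x).
\]
Multiply by $\chi g/n$ and integrate by parts:
\[
\int\chi\Big(g^2+\frac{\Gamma^2}n\Big)dx=\int\Big(\frac{\chi\phi_x\Gamma(g-u_x)}n-\frac{\chi_x\Gamma g}n-\chi gu_x\Big)dx.
\]
With $\gamma:=\Gamma/\sqrt n$, this gives
\[
[g^2+\gamma^2]\le\big(\sqrt2+\tfrac1{10}\big)[\,|\gamma g|\,]+\big[\,|u_x|(\sqrt2\,|\gamma|+|g|)\big].
\]
Since $\sqrt2+\frac1{10}<2$, Young's inequality completes the proof.
\end{proof}

\end{document}
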